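\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Wel}{\operatorname{Wel}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\one}{\mathbf 1}

\title{Identity-Compatible Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an auction of many objects can deter shill bidding by both the seller and the buyers while retaining a constant fraction of first-best welfare, for arbitrary private valuations, including complements. With a Poisson number of buyers, a dark auction that is ex-post seller identity-compatible and Bayesian buyer identity-compatible attains half of the first best, up to an arbitrarily small error. With finitely many types, a smaller constant is attainable under ex-post individual rationality. For an arbitrary distribution of the number of buyers, the first guarantee holds with one sixth in place of one half. None of these constants depends on the number of objects or buyers. Some loss is unavoidable already with two identical objects.
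\end{abstract}

\section{Introduction}

Spectrum licenses, advertising slots and transport routes are sold many at a time, often to buyers who regard them as complements. In such sales fictitious identities are useful to both sides. In the Vickrey--Clarke--Groves (VCG) auction, a buyer who wants a package can pose as several small bidders, none of whom appears to displace anyone. The seller can insert losing bids that raise the winners' prices (Ausubel and Milgrom, 2006).

For one object, Zeng (2025) shows how to remove both incentives. He calls an auction \textbf{identity-compatible} if no participant gains from fictitious identities, and \textbf{dark} if it conceals the number of bidders. Under regularity, the dark first-price auction is essentially the only revenue-optimal auction that is ex-post seller identity-compatible, Bayesian buyer identity-compatible and ex-post individually rational. Komo, Kominers and Roughgarden (2024) reach a related conclusion about the Dutch auction and leave several objects to future work.

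We ask how much of the gains from trade an identity-compatible auction can realize when there are $m$ objects and valuations are unrestricted. Existing results point to a vanishing fraction. If false-name bids must be unprofitable in dominant strategies, then under mild conditions no deterministic auction guarantees more than $2/(m+1)$ of the first best (Iwasaki et al., 2010). The first-price package auction gives neither side a use for shills, but it has equilibria with welfare of the same order, because small bidders wait for one another to outbid a large one.

Our first result confirms that the single-object conclusion does not carry over unchanged. Theorem~\ref{thm:impossible} gives an environment with two identical objects in which every auction that deters both sides is bounded away from efficiency. In that environment, either side alone can be deterred at no cost.

Our main results show that the loss nevertheless stays bounded as the market grows more complex. Theorem~\ref{thm:half} shows that, with a Poisson number of buyers, an identity-compatible auction attains half of first-best welfare, up to an arbitrarily small error, for \textbf{every} distribution of valuations. The auction tosses a coin after the bids arrive. On heads, it runs a first-price package auction. On tails, it adds a simulated population of truthful \textbf{ghost} bidders, computes the best allocation, and hands the real bidders their bundles free of charge. The ghosts supply the complementary bids that real buyers may withhold. The seller earns nothing from that round and so has no reason to interfere with it.

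The free round can lead buyers to bid above their values, so this auction is individually rational only in expectation. Theorem~\ref{thm:expost} removes the defect. With finitely many types, a constant fraction of the first best is attainable although no buyer ever pays more than the value of what they receive. All three of Zeng's requirements can thus be met in arbitrary combinatorial markets at a bounded cost. Theorem~\ref{thm:population} drops the Poisson assumption from Theorem~\ref{thm:half} and obtains one sixth of the first best.

To our knowledge, these are the first welfare guarantees under two-sided shill bidding that hold for unrestricted valuations and do not deteriorate with $m$.

\paragraph{Related Literature}
The closest work is Zeng (2025), whose model and incentive requirements we adopt. We study welfare, whereas he studies revenue. Wang and Yaish (2026) verify robustness to both kinds of shills for first-price rules that sell ordered positions. Credibility (Akbarpour and Li, 2020) is a related restriction on the seller. Day and Milgrom (2008) relate buyers' shills to core selection, a class that includes the first-price package auction of Bernheim and Whinston (1986). Goeree and Lien (2016) show that core selection conflicts with Bayesian incentives.

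Yokoo, Sakurai and Matsubara (2004) prove that no efficient combinatorial auction is false-name-proof in dominant strategies. Later work studies the VCG auction under weaker solution concepts (Alkalay-Houlihan and Vetta, 2014; Gafni, Lavi and Tennenholtz, 2020; Gafni and Tennenholtz, 2023). That auction remains exposed to the seller's shills. Our results escape the bound of Iwasaki et al.\ (2010) because buyers' incentives are Bayesian and our auctions are randomized.

Our welfare arguments use the deviation method of Syrgkanis and Tardos (2013). Simultaneous first-price auctions attain half of the first best for subadditive valuations (Feldman et al., 2013), but their guarantee deteriorates with complementarity (Hassidim et al., 2011; Feige et al., 2015). For unrestricted valuations, Feldman et al.\ (2016) obtain a fraction of order $1/\sqrt m$ with a simple format. We use full package bids and samples from the prior.

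Simulated bidders are not new. The name ``ghost'' comes from Daskalakis et al.\ (2020), whose ghosts replace additive bidders who decline an entry fee. Hartline and Taggart (2019) rank single-parameter bids against samples. Our ghosts have a different job, which is to complete a coalition. In Theorem~\ref{thm:expost}, the random scaling of bids follows an idea of Babaioff, Kleinberg and Slivkins (2013), and the treatment of ties by a limit is in the spirit of Simon and Zame (1990).

\paragraph{Outline of the Paper}
Section~\ref{sec:model} sets up the model and Section~\ref{sec:identity} defines identity compatibility. Section~\ref{sec:results} contains the main results. Section~\ref{sec:discussion} treats general populations and implementation, and Section~\ref{sec:conclusion} lists open questions. Appendix~\ref{app:proofs} gives the complete proofs.

\section{Model}\label{sec:model}

\subsection{Environment}

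The seller has a set $M$ of $m$ indivisible objects and values them at zero. A \textbf{valuation} is a nondecreasing function $v:2^M\to[0,1]$ with $v(\varnothing)=0$. The type space $\Theta$ is any closed set of valuations. A buyer of type $v$ who receives $S$ and pays $t$ has payoff $v(S)-t$.

The number of buyers $N$ equals $n$ with probability $\gamma_n$ and has mean $\lambda\in(0,\infty)$. Types are independent draws from a distribution $F$ on $\Theta$, and are independent of $N$. A buyer assigns probability $p_n=n\gamma_n/\lambda$ to there being $n$ buyers in all (Milchtaich, 2004). The population is \textbf{Poisson} if $\gamma_n=e^{-\lambda}\lambda^n/n!$. In that case $p_n=\gamma_{n-1}$, so a buyer's rivals are distributed like the whole population (Myerson, 1998).

Let $W_n$ be the expected maximum total value of an allocation among $n$ buyers. \textbf{First-best welfare} is $W=\sum_n\gamma_nW_n$.

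\subsection{Dark Auctions}

A \textbf{dark auction} consists of a message set and an anonymous rule. The rule maps each finite list of messages to a lottery over disjoint bundles and payments, one bundle and one payment per message. Messages are sent simultaneously, and nobody learns how many are sent. A participant may send any finite list. A buyer receives the union of the resulting bundles and pays the sum of the payments. The seller's revenue is what the buyers pay. The auction is \textbf{direct} if the message set is $\Theta$.\footnote{We assume throughout that expected payments exist, and that payments remain absolutely integrable when one or two independent draws from $F$ are added to the population. In the direct auctions we construct, the payment of each report is bounded.}

Welfare $\Wel$ is the expected total value that the buyers receive. If $U(v)$ is the interim payoff of type $v$ and $\Rev$ is expected revenue, then
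\begin{equation}\label{eq:welfare}
\Wel=\lambda\,\E\,U(v)+\Rev .
\end{equation}

A \textbf{bid} is a function $b:2^M\to\mathbb R_{\ge0}$ with $b(\varnothing)=0$. For a list of bids, let $r$ be the maximum of $\sum_ib_i(S_i)$ over disjoint bundles $S_i$. The \textbf{first-price package auction} selects a maximizing allocation and charges each winner its bid, so its revenue is $r$. Whenever one of our auctions maximizes over allocations, it picks uniformly among the maximizers.

\section{Identity Compatibility}\label{sec:identity}

\begin{definition}
Consider a direct dark auction, and let $U(v)$ be the payoff from one truthful report when all other buyers report truthfully.
\begin{itemize}
\item It is \textbf{Bayesian buyer identity-compatible} if no type $v$ obtains more than $U(v)$ from any nonempty finite list of reports.
\item It is \textbf{ex-post seller identity-compatible} if, at every profile of reports, no finite list of additional reports raises the expected total payment of the original ones. It is \textbf{Bayesian seller identity-compatible} if this holds for each fixed list on average over the buyers' profile.
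\item It is \textbf{individually rational (IR)} if $U(v)\ge0$ for all $v$. It is \textbf{ex-post IR} if a truthful buyer's payoff is nonnegative at every profile and in every realization of the lottery.
\end{itemize}
The auction is \textbf{identity-compatible} if it is Bayesian buyer identity-compatible and ex-post seller identity-compatible.
\end{definition}

These are Zeng's conditions. We impose the seller's condition at every profile rather than almost every profile, and we use his stronger version of ex-post IR.

\begin{example}\label{ex:threshold}
Each of $m$ local buyers values a different object at $1/2$. Two global buyers value $M$ at $1$ and smaller bundles at zero. Suppose that all of this is commonly known. In the first-price package auction, it is an equilibrium for the global buyers to bid $1$ and the local buyers to bid zero, since a local buyer would have to bid at least $1$ to win alone. Welfare is $1$, whereas the first best is $m/2$ for $m\ge2$.
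\end{example}

We will construct indirect auctions and convert them with the following version of Zeng's revelation argument.

\begin{lemma}\label{lem:revelation}
Consider a dark auction in which added messages never raise the expected total payment of the messages already present. Let $\sigma$ be a symmetric equilibrium of the game in which each buyer sends any finite list, possibly empty. The direct auction that replaces each report $v$ by an independent draw from $\sigma(v)$ is identity-compatible and IR, and has the same welfare as $\sigma$.
\end{lemma}

\begin{proof}
A buyer's list of reports is turned into a random list of messages that the buyer could have sent directly. It cannot do better than $\sigma(v)$, and neither can the empty list. The seller's reports are turned into added messages, which do not raise the buyers' payments for any realization of the draws.
\end{proof}

\section{Main Results}\label{sec:results}

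We begin by showing that efficiency is out of reach, even under the weaker requirement on the seller.

\begin{theorem}\label{thm:impossible}
There are an environment with two identical objects, decreasing marginal values and a Poisson population, and a number $\kappa<1$, with the following property. Every direct dark auction that is Bayesian buyer identity-compatible, Bayesian seller identity-compatible and IR has welfare at most $\kappa W$.
\end{theorem}

\paragraph{Proof Sketch.}
Take two random reports. The seller could have sent either of them, so on average neither can be charged more because the other is present. A single buyer could have sent both, so under efficiency they must together pay at least the cost they impose on everyone else. When supply is usually ample, two reports cost the others more than twice as much as one, and the two requirements conflict. Appendix~\ref{app:impossible} has the details. \qed

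\bigskip

Both sides matter in this result. With decreasing marginal values, the VCG auction is efficient and deters buyers' shills (Sakurai, Yokoo and Matsubara, 1999). Charging each report its interim expected VCG payment is efficient and deters the seller's shills.

The next theorem bounds the cost of deterring both.

\begin{theorem}\label{thm:half}
Assume a Poisson population. For every $M$, $\Theta$, $F$ and $\varepsilon>0$, there is an identity-compatible and IR direct dark auction with $\Wel\ge W/2-\varepsilon$.
\end{theorem}

The proof rests on a symmetry between a real buyer and a ghost.

\begin{lemma}\label{lem:ghost}
Fix a list of rival bids with first-price revenue $\beta$. Add a tagged bid and some ghost bids, all drawn independently from one distribution, and maximize the total of all bids. Let $H_n$ be the expected first-price revenue of $n$ such draws on their own.
\begin{enumerate}
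\item[(a)] With $n-1$ ghosts, the expected winning amount of the tagged bid is at least $(H_n-\beta)/n$.
\item[(b)] With a Poisson number of ghosts of mean $\lambda$, it is at least $(H-\beta)/\lambda$, where $H=\sum_n\gamma_nH_n$ and $\gamma_n=e^{-\lambda}\lambda^n/n!$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the maximum total is at least what the $n$ draws achieve on their own, and the rivals account for at most $\beta$ of it. The $n$ draws are exchangeable, so they share the remainder equally in expectation. For (b), average (a) over $n$ with weights $\gamma_{n-1}$ and use $\gamma_{n-1}/n=\gamma_n/\lambda$.
\end{proof}

\paragraph{Proof Sketch of Theorem~\ref{thm:half}.}
With probability $1/2$, run the first-price package auction. Otherwise, draw a fresh population of ghosts who bid their valuations, and maximize the total of real and ghost bids. Real bidders receive their bundles for free, and the ghosts' bundles stay unsold.

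Revenue is $\E\,r/2$, and shills cannot raise it. A buyer can always bid truthfully. This yields zero in the first-price round and makes the buyer indistinguishable from a ghost in the free round. By Lemma~\ref{lem:ghost}, the buyers' total payoff is at least $(W-\E\,r)/2$, whatever lists the others send. Adding revenue gives $W/2$. A fine grid and a small fee per message ensure that an equilibrium exists, and Lemma~\ref{lem:revelation} completes the argument. Appendix~\ref{app:half} has the details. \qed

\bigskip

In Example~\ref{ex:threshold}, a local buyer now has a reason to bid even if the other local buyers do not, since ghosts may supply the rest of the coalition. The same buyer may, however, overbid to gain in the free round and then lose money in the first-price round.

Charging winners their bids in the ghost round would stop the overbidding, but it would bring back the seller's shills. If a real bid for one object loses to a ghost's bid for $M$, a shill bid on the remaining objects can make it win and pay. The next theorem resolves this tension.

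\begin{theorem}\label{thm:expost}
Assume a Poisson population. For every $M$, every finite $\Theta$ and every $F$, there is an identity-compatible and ex-post IR direct dark auction with $\Wel\ge W/2500$.
\end{theorem}

\paragraph{Proof Sketch.}
Winners pay their bids in every round. To neutralize the seller, we lower the probability of first-price sales whenever added bids could raise the revenue of the ghost round. This offset needs first-price revenue to draw on, so the ghost round is phased in only as that revenue approaches a scale $R$.

A buyer might now overbid in order to switch the ghost round on. For buyers whose values are small relative to $R$, this costs more than it yields. The other buyers are given a better way to switch it on, through a separate bid for $M$ that they can make without exceeding their value.

Finally, we choose $R$ jointly with the equilibrium so that $r$ is of order $R$ with constant probability. Buyers with high values can then win $M$ outright with constant probability, and Lemma~\ref{lem:ghost} covers the rest. Appendix~\ref{app:expost} has the details. We have not optimized the constant. \qed

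\section{Discussion}\label{sec:discussion}

\subsection{Arbitrary Populations}

Outside the Poisson case, a buyer may expect a much larger market than the seller does, and no fixed distribution of ghosts need suit every market size. The remedy is to let the bids determine the number of ghosts.

\begin{theorem}\label{thm:population}
For every distribution of $N$ with finite mean and every $M$, $\Theta$, $F$ and $\varepsilon>0$, there is an identity-compatible and IR direct dark auction with $\Wel\ge W/6-\varepsilon$.
\end{theorem}

This covers the whole common-posterior environment of Zeng (2025). The number of ghosts depends on the order of magnitude of $r$. A buyer whose bid changes that order of magnitude already earns enough in the first-price round. The proof is in Appendix~\ref{app:population}.

\subsection{Information and Commitment}

The indirect auction behind Theorem~\ref{thm:half} needs only one sample of the market, such as the valuations in an independent past sale. The one behind Theorem~\ref{thm:population} uses $F$ but not the distribution of $N$, apart from the choice of a small fee. In both, the welfare bound holds in every symmetric equilibrium, including those in which buyers use many identities.

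These two auctions can also be protected against a seller who rigs the randomization. Whichever round is drawn, charge the first-price payments multiplied by the probability of the first-price round. Buyers' incentives are unchanged, and revenue no longer depends on the coin or on the ghosts.

All of our auctions use full package bids and exact winner determination, as the VCG auction does. We make no claim about computational efficiency.

\section{Concluding Remarks}\label{sec:conclusion}

Deterring shill bidding on both sides has a positive cost with two objects, but that cost remains bounded under arbitrary complementarities. We have not determined the best constant. Under interim individual rationality and Poisson arrivals, our results place it at or above $1/2$ and strictly below $1$. It is also open whether a constant survives when ex-post IR is combined with arbitrary populations, or when buyers' valuations are correlated, and how much revenue identity compatibility costs with many objects.

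\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Akbarpour, M. and S. Li (2020). Credible auctions: A trilemma. \emph{Econometrica} 88.

Alkalay-Houlihan, C. and A. Vetta (2014). False-name bidding and economic efficiency in combinatorial auctions. \emph{AAAI}.

Ausubel, L. and P. Milgrom (2006). The lovely but lonely Vickrey auction. In \emph{Combinatorial Auctions}, MIT Press.

Babaioff, M., R. Kleinberg and A. Slivkins (2013). Multi-parameter mechanisms with implicit payment computation. \emph{ACM EC}.

Bernheim, B. D. and M. Whinston (1986). Menu auctions, resource allocation, and economic influence. \emph{Quarterly Journal of Economics} 101.

Daskalakis, C., M. Fishelson, B. Lucier, V. Syrgkanis and S. Velusamy (2020). Multi-item non-truthful auctions achieve good revenue. arXiv:2002.06702.

Day, R. and P. Milgrom (2008). Core-selecting package auctions. \emph{International Journal of Game Theory} 36.

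Feige, U., M. Feldman, N. Immorlica, R. Izsak, B. Lucier and V. Syrgkanis (2015). A unifying hierarchy of valuations with complements and substitutes. \emph{AAAI}.

Feldman, M., O. Friedler, J. Morgenstern and G. Reiner (2016). Simple mechanisms for agents with complements. \emph{ACM EC}.

Feldman, M., H. Fu, N. Gravin and B. Lucier (2013). Simultaneous auctions are (almost) efficient. \emph{STOC}.

Gafni, Y., R. Lavi and M. Tennenholtz (2020). VCG under false-name attacks: A Bayesian analysis. arXiv:1911.07210.

Gafni, Y. and M. Tennenholtz (2023). Optimal mechanism design for agents with DSL strategies: The case of Sybil attacks in combinatorial auctions. arXiv:2210.15181.

Goeree, J. and Y. Lien (2016). On the impossibility of core-selecting auctions. \emph{Theoretical Economics} 11.

Hartline, J. and S. Taggart (2019). Sample complexity for non-truthful mechanisms. \emph{ACM EC}.

Hassidim, A., H. Kaplan, Y. Mansour and N. Nisan (2011). Non-price equilibria in markets of discrete goods. \emph{ACM EC}.

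Iwasaki, A., V. Conitzer, Y. Omori, Y. Sakurai, T. Todo, M. Guo and M. Yokoo (2010). Worst-case efficiency ratio in false-name-proof combinatorial auction mechanisms. \emph{AAMAS}.

Komo, A., S. D. Kominers and T. Roughgarden (2024). Shill-proof auctions. arXiv:2404.00475.

Milchtaich, I. (2004). Random-player games. \emph{Games and Economic Behavior} 47.

Milgrom, P. and R. Weber (1985). Distributional strategies for games with incomplete information. \emph{Mathematics of Operations Research} 10.

Myerson, R. (1998). Population uncertainty and Poisson games. \emph{International Journal of Game Theory} 27.

Sakurai, Y., M. Yokoo and S. Matsubara (1999). A limitation of the generalized Vickrey auction in electronic commerce: Robustness against false-name bids. \emph{AAAI}.

Simon, L. and W. Zame (1990). Discontinuous games and endogenous sharing rules. \emph{Econometrica} 58.

Syrgkanis, V. and \'E. Tardos (2013). Composable and efficient mechanisms. \emph{STOC}.

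Wang, R. and A. Yaish (2026). Order auctions with private position preferences. arXiv:2608.00786.

Yokoo, M., Y. Sakurai and S. Matsubara (2004). The effect of false-name bids in combinatorial auctions: New fraud in Internet auctions. \emph{Games and Economic Behavior} 46.

Zeng, H. (2025). Identity-compatible auctions. arXiv preprint, November 2025.
\par\endgroup

\appendix
\section{Omitted Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:impossible}}\label{app:impossible}

A type is a pair of marginal values in $\Theta=\{(v_1,v_2):1\ge v_1\ge v_2\ge0\}$. Dividing all values by two restores our normalization. Let $\lambda=1$. With probability $1-\eta$, a type has $v_2=0$ and $v_1$ uniform on $[0,1]$. With probability $\eta>0$, it is uniform on $\Theta$. Write $a_n=W_n/n$. Let $x$ and $z$ be independent draws from $F$, and let $x\vee z$ be the type formed by the two highest of their four marginal values.

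\paragraph{Step 1: The two constraints give one inequality.}
Fix an auction with the three properties. For $k=1,2$, add $k$ independent reports to the population. Let $\alpha_k$ be the expected reported value of the bundle received by one of them, and let $T_k$ be its expected payment. Then $T_1=\alpha_1-\E\,U(x)$.

Revenue is $\lambda T_1$. If the seller adds one random report, the buyers pay $\lambda T_2$ on average. Hence $T_2\le T_1$.

Type $x\vee z$ can send the reports $x$ and $z$, and values the union of their bundles at no less than the sum of the reported values. Hence $\E\,U(x\vee z)\ge2\alpha_2-2T_2$. Put $U_0=U-U(0)$. Since $U(0)\ge0$, these facts give
\begin{equation}\label{eq:two}
\E\,U_0(x\vee z)-2\,\E\,U_0(x)\ \ge\ 2(\alpha_2-\alpha_1).
\end{equation}

\paragraph{Step 2: Pass to the efficient limit.}
Suppose that a sequence of such auctions has welfare tending to $W$. Every population size has positive probability, so welfare conditional on $n$ buyers tends to $W_n$. By anonymity and bounded convergence, $\alpha_k\to\E\,a_{N+k}$.

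Let $q(v)\in[0,1]^2$ list the interim probabilities of receiving at least one object and of receiving both. By incentive compatibility, $U$ is convex and has subgradient $q(v)$ at every $v$. For a type in the interior of $\Theta$, the efficient number of objects is almost surely unique, and any other number causes a strictly positive loss. Lebesgue measure on $\Theta$ is absolutely continuous with respect to $F$. Therefore $q$ converges in $L^1(\Theta)$ to the efficient rule $q^*$.

Let $U^*(v)$ be the expected increase in maximum total value from adding a buyer of type $v$. It has gradient $q^*$ almost everywhere, and $U^*(0)=0$. The functions $U_0$ are uniformly Lipschitz and vanish at $0$, so by the Arzel\`a--Ascoli theorem they converge uniformly to $U^*$.

Adding $x\vee z$ raises the maximum by as much as adding both $x$ and $z$. The limit of \eqref{eq:two} is therefore
\[
\E[W_{N+2}-2W_{N+1}+W_N]\ \ge\ 2\,\E[a_{N+2}-a_{N+1}].
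\]
Substitute $W_n=na_n$ and use $\E[Ng(N)]=\E\,g(N+1)$. The inequality becomes $\E\,d_{N+1}\ge0$, where $d_n=a_{n+2}-2a_{n+1}+a_n$.

\paragraph{Step 3: The inequality fails for small $\eta$.}
At $\eta=0$ we have $W_n=(2n-1)/(n+1)$ for $n\ge1$, so
\[
d_n=\frac{4n-6}{n(n+1)(n+2)(n+3)}.
\]
Thus $d_1=-1/12$ and $d_n\le1/60$ for $n\ge2$. It follows that $\E\,d_{N+1}\le(1-6/e)/60<0$. The expectation is continuous in $\eta$, so it stays negative for small $\eta>0$. For such $\eta$, the supremum of welfare is strictly below $W$. \qed

\subsection{Proof of Theorem~\ref{thm:half}}\label{app:half}

\paragraph{Step 1: The auction.}
Fix $\delta>0$ with $1/\delta$ an integer. A message is a bid with values in $\{0,\delta/2,\delta,\dots,1\}$, and each message pays a fee $\delta$. Let $\hat v$ be $v$ rounded down to multiples of $\delta$, and define $\hat W_n$ and $\hat W$ from the rounded valuations. At most $m$ buyers receive anything, so $\hat W\ge W-m\delta$.

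With probability $1/2$, run the first-price package auction. Otherwise, draw a Poisson number of ghosts with mean $\lambda$ and independent types from $F$, each bidding $\hat v$. Maximize the total of all bids and give each message its bundle at no further charge.

A given list of messages pays its fees plus $r/2$ in expectation. When other messages are added, its winning bids still total at most $r$. Added messages therefore never raise its payment.

\paragraph{Step 2: An equilibrium exists.}
A list of more than $1/\delta$ messages has negative payoff and is worse than the empty list. We may thus restrict buyers to a finite set $A$ of lists. If each rival's list has distribution $\nu$, the payoff $u(v,a,\nu)$ from $a\in A$ is a uniformly convergent series in the number of rivals. It is continuous in $(v,\nu)$.

As in Milgrom and Weber (1985), consider the probability measures on $\Theta\times A$ with first marginal $F$. They form a convex, weakly compact set. Map a measure with second marginal $\nu$ to the set of maximizers of $P\mapsto\int u(v,a,\nu)\,dP$. This correspondence has nonempty convex values and a closed graph, so it has a fixed point by the Fan--Glicksberg theorem. After changing its conditional distributions on a null set of types, every type plays a best reply.

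\paragraph{Step 3: Every symmetric equilibrium has high welfare.}
Let a buyer of type $v$ deviate to the single message $\hat v$. The payoff in the first-price round is nonnegative. The rivals' first-price revenue $\beta$ is independent of $v$ and is distributed like the equilibrium value of $r$. Lemma~\ref{lem:ghost}(b) gives
\[
\lambda\,\E\,U(v)\ \ge\ \tfrac12(\hat W-\E\,r)-\lambda\delta .
\]
Since $\Rev\ge\E\,r/2$, equation \eqref{eq:welfare} yields $\Wel\ge W/2-(m/2+\lambda)\delta$. Take $\delta$ small and apply Lemma~\ref{lem:revelation}. \qed

\subsection{Proof of Theorem~\ref{thm:expost}}\label{app:expost}

Assume $W>0$, since otherwise there is nothing to prove. For a type $v$, write $V=v(M)$. Let $R_0$ be half the smallest positive $V$ in $\Theta$.

\paragraph{Step 1: The auction.}
A message is a pair $(b,c)$, where $b$ is a bid and $c\ge0$ is a separate offer for $M$. Given a list of messages, let $r$ be the first-price revenue of the bids and $c^*$ the highest offer, with $c^*=0$ for the empty list. There are three rounds, at most one of which is run.
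\begin{enumerate}
\item Run the first-price package auction on the bids $b$.
\item Sell $M$ to a highest offer at the price $c^*$.
\item Draw a Poisson number of ghosts with mean $\lambda$ and independent types from $F$, each bidding $v/8$. Draw $w$ uniformly from $(0,1]$. Maximize $w$ times the total of the submitted bids plus the total of the ghost bids. Each message pays its full bid for its bundle.
\end{enumerate}

Let $Z(w)$ be the expectation, over the ghosts, of the maximum in round~3, and put $y=Z(1)-Z(0)$. For fixed ghosts, the maximum is piecewise linear in $w$. Its slope equals the total of the winning submitted bids at all but finitely many $w$. Hence \emph{the expected revenue of round~3 is $y$}. Note that $0\le y\le r$, and that $y$ weakly increases when a bid is raised or added.

Fix a scale $R\in[R_0,4m]$ and define
\[
\bar r=\min\{1,r/R\},\quad \bar c=\min\{1,c^*/R\},\quad \bar y=\min\{1,y/R\},\quad \ell=\max\{\bar r,\bar c\}.
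\]
The three rounds are run with probabilities
\[
\pi_1=\frac{12-\ell-\bar y}{26}\min\Big\{1,\frac Rr\Big\},\qquad
\pi_2=\frac{11+3\bar c-\bar y}{26},\qquad
\pi_3=\frac{\ell}{26}\min\Big\{1,\frac Ry\Big\},
\]
where $R/0=\infty$. They sum to at most one. With the remaining probability, nothing is sold.

\paragraph{Step 2: Added messages never raise the original payments.}
Use primes for the statistics after messages are added. All of them weakly increase. Write $\Delta\ell=\ell'-\ell$ and $\Delta\bar y=\bar y'-\bar y$. We measure the expected payments of the original messages in units of $R/26$.

In round~1, they pay $(12-\ell-\bar y)\bar r$ before and at most $(12-\ell'-\bar y')\bar r$ after. The loss is at least $(\Delta\ell+\Delta\bar y)\bar r$.

In round~2, suppose first that $c^*$ is unchanged. Then $\pi_2$ falls by $\Delta\bar y/26$. If instead $c^*$ rises, the original messages no longer pay anything. In both cases the loss is at least $\Delta\bar y\,\bar c$.

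In round~3, they pay $\ell\bar y$ before. Afterwards, conditional on this round, they pay at most $\min\{r,y'\}$ in money, so their expected payment is at most $\ell'\min\{\bar r,\bar y'\}$ in our units. The gain is at most
\[
\Delta\ell\,\bar r+\ell\,\Delta\bar y\ \le\ (\Delta\ell+\Delta\bar y)\bar r+\Delta\bar y\,\bar c ,
\]
which the two losses cover.

\paragraph{Step 3: One message without overbidding is almost as good as any list.}
For $\tau\in(0,1)$, let $A_v$ be the finite set of messages with $b\le v$, $c\le V$ and all entries multiples of $\tau^2$. We prove the following claim.

\medskip\noindent
\emph{There is $e(\tau)$, tending to zero with $\tau$, with this property. For every $v$, every $R\in[R_0,4m]$ and every finite list, some message in $A_v$ gives type $v$ at least the payoff of the list minus $e(\tau)$, against every profile of other messages.}
\medskip

Messages in $A_v$ have nonnegative payoffs, so the empty list is covered. Fix the other messages. For a single message, let $x_k$ be the buyer's expected payoff in round $k$ when ties are broken in the buyer's favor, and call $\sum_k\pi_kx_k$ its \emph{favorable payoff}. We transform the list in three stages, none of which depends on the other messages.

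\emph{(i) Merge.} Given messages $(b_j,c_j)$, let $c=\max_jc_j$. Let $b(S)$ be the maximum of $\sum_jb_j(S_j)$ over partitions of $S$ into possibly empty parts. Replacing the list by $(b,c)$ leaves $r$, $c^*$ and $y$ unchanged. In each round, whatever the list wins and pays, the merged message wins and pays under some tie-breaking. The payoff of the list is thus at most the favorable payoff of $(b,c)$.

\emph{(ii) Trim.} Let $b'=\min\{b,v\}$, and put
\[
c'=\min\{c,V\}\ \text{ if }V\le10R,\qquad c'=\min\{\max\{c,R\},V\}\ \text{ if }V>10R .
\]
Primes now refer to $(b',c')$. We show that its favorable payoff is at least that of $(b,c)$. Clearly $0\le x_k'\le V$, $r'\le r$ and $y'\le y$.

Consider an allocation that is optimal under $b$ and gives the buyer $S$. If $b(S)\le v(S)$, it stays optimal under $b'$ and gives the same payoff. Otherwise its payoff is negative. Hence $x_1\le x_1'$ and $x_3\le x_3'$. If $r'<r$, every allocation that is optimal in round~1 under $b$ has $b(S)-v(S)\ge r-r'$, and so $x_1\le-(r-r')$. In all cases,
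\begin{equation}\label{eq:trim}
x_1\le x_1'-(r-r').
\end{equation}

Suppose that $V\le10R$. Then $\ell'\le\ell$ and $\pi_1'\ge\pi_1$. Also $\pi_1\ge\frac{10}{26}\min\{1,R/r\}$ and $\min\{1,R/r\}(r-r')\ge R(\bar r-\bar r')$. With \eqref{eq:trim}, this gives
\[
\pi_1'x_1'-\pi_1x_1\ \ge\ \tfrac{10}{26}R(\bar r-\bar r').
\]
If $c^*$ is unchanged, then $\pi_2'\ge\pi_2$ and $x_2'\ge x_2$. If $c^*$ falls, the buyer was the sole winner of round~2, and $-x_2=c-V$ is at least the fall. Since $\pi_2\ge10/26$, in both cases
\[
\pi_2'x_2'-\pi_2x_2\ \ge\ \tfrac{10}{26}R(\bar c-\bar c').
\]
Finally, $\pi_3-\pi_3'\le(\ell-\ell')/26$, so $\pi_3'x_3'-\pi_3x_3\ge-(\ell-\ell')V/26$. The three changes have a nonnegative sum, because $\ell-\ell'\le(\bar r-\bar r')+(\bar c-\bar c')$ and $V\le10R$.

Suppose next that $V>10R$. Then $\bar c'=\ell'=1$, and
\[
\pi_1'\ge\pi_1-\frac{1-\bar c}{26},\qquad \pi_2'\ge\pi_2+\frac{3(1-\bar c)}{26},\qquad \pi_3'\ge\pi_3 .
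\]
Rounds 1 and 3 together lose at most $(1-\bar c)V/26$. If $\bar c=1$, then either $c\ge R$, or another offer exceeds $c$ and $x_2=0$. Either way $x_2'\ge x_2$, and we are done. If $\bar c<1$, then $x_2'=V-R$ and $x_2\le V-\bar cR$. Using $\pi_2\le14/26$,
\[
\pi_2'x_2'-\pi_2x_2\ \ge\ \frac{1-\bar c}{26}\big(3(V-R)-14R\big)\ \ge\ \frac{(1-\bar c)V}{26},
\]
which covers the loss.

\emph{(iii) Perturb.} Round $b'+\tau(v-b')$ and $c'+\tau(V-c')$ down to multiples of $\tau^2$, obtaining $(b'',c'')\in A_v$. Fix round~1, or a realization of round~3. Let $S'$ and $S''$ be the buyer's bundles in any optimal allocations under $b'$ and $b''$. Adding the two optimality inequalities gives $(b''-b')(S'')\ge(b''-b')(S')$. Hence $(v-b')(S'')\ge(v-b')(S')-\tau$, and
\[
(v-b'')(S'')\ \ge\ (1-\tau)(v-b')(S'')\ \ge\ (v-b')(S')-2\tau .
\]
The same argument applies in round~2. So in every round and under any tie-breaking, $(b'',c'')$ earns at least $x_k'-2\tau$. Each of $r$, $c^*$ and $y$ moves by at most $\tau$, and the $\pi_k$ are Lipschitz in these statistics, uniformly in $R\ge R_0$. The claim follows.

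\paragraph{Step 4: Choose the strategies and the scale together.}
Take $\tau$ so small that $e:=e(\tau)<R_0/13$. Restrict type $v$ to one message from $A_v$, and let $\sigma$ be a symmetric mixed strategy. Payoffs and $\E\,\bar r$ are continuous in $(\sigma,R)$. Map $(\sigma,R)$ to the pairs consisting of a best reply and a maximizer of $\tilde R\,(\E\,\bar r-1/2)$ over $\tilde R\in[R_0,4m]$. Kakutani's theorem gives a fixed point.

Since $r\le m$, we have $\E\,\bar r\le1/4$ when $R=4m$. The fixed point therefore satisfies
\begin{equation}\label{eq:scale}
\E\,\bar r\le1/2,\quad\text{with equality unless }R=R_0 .
\end{equation}
In particular, $\Pr(r\ge R)\le1/2$. Let $U(v)$ be the payoff at the fixed point. By Step~3, no finite list of messages, on or off the grid, gives type $v$ more than $U(v)+e$.

\paragraph{Step 5: High types do well, and nobody bids far above $R$.}
Let $b^R$ bid $R$ on $M$ and zero on every other bundle. With probability at least $1/2$, the rivals' first-price revenue is below $R$. In that event $b^R$ wins $M$ in round~1, and $\pi_1\ge10/26$. For $V\ge R$, this bid never has a negative payoff. It thus earns at least $5(V-R)/26$ from rounds 1 and 3, whatever offer accompanies it. The message $(b^R,0)$ gives
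\begin{equation}\label{eq:high}
U(v)+e\ \ge\ 5V/52\qquad\text{whenever }V\ge2R .
\end{equation}
If $R=R_0$, this covers every type with $V>0$. Since $\lambda\,\E V\ge W$, we get $\Wel\ge5W/52-\lambda e$ and may skip to Step~8. Assume from now on that $\E\,\bar r=1/2$.

Suppose that type $v$ uses a message $(b,c)$ with $b(S)\ge6R$ for some $S$. Then $V\ge6R$. At every profile, $r\ge6R$ and $\ell=1$, so rounds 1 and 3 contribute at most $(11/6+1)V/26$. With $(b^R,c)$, they contribute at least $(25/6)V/26$. The outcome of round~2 is unchanged and its probability falls by at most $1/26$. The switch gains at least
\[
\Big(\frac{25}6-\frac{17}6-1\Big)\frac V{26}=\frac V{78}\ \ge\ \frac{R_0}{13}>e,
\]
contradicting Step~4. Hence all bids in use are below $6R$.

\paragraph{Step 6: Revenue is often of order $R$.}
Give the buyers independent uniform arrival times in $[0,1]$. Stop when the bids that have arrived first have first-price revenue at least $R$. This happens with probability at most $1/2$, and by Step~5 their revenue is then below $7R$. Given the past, the later arrivals form a Poisson population with mean at most $\lambda$. They reach $R$ on their own with conditional probability at most $1/2$. First-price revenue is subadditive across groups of bids, so $\Pr(r\ge8R)\le1/4$. Consequently,
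\begin{equation}\label{eq:window}
\E\big[\bar r\,\one\{r<8R\}\big]\ge1/4 .
\end{equation}

\paragraph{Step 7: Bound welfare.}
In the deviations below, $r$ and $\bar r$ refer to a buyer's rivals. They are independent of the buyer's type and distributed as in \eqref{eq:window}.

Fix rivals with $r<8R$. Let $h_w(v)$ be the expected value that type $v$ would obtain as one more ghost in round~3 at weight $w$. Apply Lemma~\ref{lem:ghost}(b) to the ghost bids $v/8$ and the rivals' weighted bids. This gives $\lambda\,\E_v h_w(v)\ge W-64R$. Let $h(v)\in[0,V]$ be the average of $h_w(v)$ over $w\in(1/4,1]$.

Let a type with $V<2R$ send $(v/2,0)$. Its payoff is nonnegative in every round. Against the fixed rivals, it raises first-price revenue by less than $R$. So $y<9R$ and $\pi_3\ge\bar r/(26\cdot9)$. When $w>1/4$, the objective of round~3 puts weight $w/2>1/8$ on $v$. A strictly larger weight on $v$ selects a bundle of weakly larger value, under any tie-breaking. The buyer therefore obtains expected value at least $h_w(v)$ and keeps half of it. Since $\frac1{26\cdot9}\cdot\frac34\cdot\frac12=\frac1{624}$,
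\[
U(v)+e\ \ge\ \frac1{624}\,\E\big[\bar r\,\one\{r<8R\}\,h(v)\big].
\]
By \eqref{eq:high}, the same inequality holds for $V\ge2R$. Averaging over $v$, and using \eqref{eq:window} and $h\ge0$,
\[
\lambda\,\E\,U(v)\ \ge\ \frac{W-64R}{2496}-\lambda e .
\]
Round~1 alone raises at least $\frac{10}{26}R\,\E\,\bar r=5R/26$, which exceeds $64R/2496$. By \eqref{eq:welfare}, $\Wel\ge W/2496-\lambda e$.

\paragraph{Step 8: Take the limit.}
For each small $\tau$, form the direct auction that replaces each report $v$ by a draw from $\sigma(v)$. It is ex-post seller identity-compatible by Step~2 and ex-post IR by the definition of $A_v$. No list of reports gains more than $e(\tau)$, and welfare is at least $W/2496-\lambda e(\tau)$.

Because $\Theta$ is finite, there are countably many profiles of reports. At each of them, the outcome is a lottery over a compact set of allocations and payments in $[0,1]$. Choose a sequence $\tau\to0$ along which all these lotteries converge weakly. The limit is an anonymous direct auction. Ex-post IR and the seller's inequalities are closed conditions at each profile. Welfare and the payoff of each fixed list of reports converge by bounded convergence. The limit is therefore identity-compatible and ex-post IR, with $\Wel\ge W/2496$. \qed

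\subsection{Proof of Theorem~\ref{thm:population}}\label{app:population}

\paragraph{Step 1: The auction.}
Use the messages, fee and rounding of Appendix~\ref{app:half}. For each integer $j$, let $n_j\ge1$ maximize $(\hat W_n-2^{j+1})^+/n$. A maximizer exists because $\hat W_n\le m$. The \emph{free round at level $j$} adds $n_j-1$ ghosts with independent types from $F$, each bidding $\hat v/2$. It maximizes the total of all bids and charges nothing.

With probability $2/3$, run the first-price package auction. If $r>0$, run the free rounds at levels $\lceil\log_2r\rceil$ and $\lceil\log_2r\rceil-1$ with probability $1/6$ each. If $r=0$, do nothing with the remaining probability. As in Appendix~\ref{app:half}, added messages never raise the original payments, and a symmetric equilibrium exists.

\paragraph{Step 2: Bound the payoff from bidding half the valuation.}
Fix the rivals' messages, with first-price revenue $\beta$, and let a buyer of type $v$ send $b=\hat v/2$. Let $r$ be the resulting first-price revenue. Apart from the fee, the buyer's payoff is nonnegative in every round.

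If $r>2\beta$, the bundle $S$ that the buyer wins in the first-price round satisfies
\[
b(S)\ge r-\beta>r/2\ge\hat v(M)/4 .
\]
The buyer's surplus on it is at least $b(S)$, so the payoff before the fee is at least $\hat v(M)/6$.

Suppose that $\beta>0$, and put $j=\lceil\log_2\beta\rceil$. Let $h(v)\le\hat v(M)$ be the expected rounded value that the buyer would receive in the free round at level $j$. If $r\le2\beta$, that round is run with probability $1/6$. Whether or not $r\le2\beta$, the payoff before the fee is therefore at least $h(v)/6$. We have $2\beta\le2^{j+1}<4\beta$. By Lemma~\ref{lem:ghost}(a) and the choice of $n_j$, for every $n\ge1$,
\[
\E_v\,h(v)\ \ge\ \frac{(\hat W_{n_j}-2\beta)^+}{n_j}\ \ge\ \frac{(\hat W_n-2^{j+1})^+}{n}\ \ge\ \frac{\hat W_n-4\beta}{n}.
\]
If $\beta=0$, the payoff before the fee is at least $\hat v(M)/6$, and $\E\,\hat v(M)=\hat W_1\ge\hat W_n/n$. In all cases, the deviation earns at least $(\hat W_n-4\beta)/(6n)-\delta$ on average over $v$, for every $n\ge1$.

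\paragraph{Step 3: Sum over buyers.}
Apply this bound with $n$ equal to the realized number of buyers. Conditional on $N=n$, the expectation of $\beta$ is at most that of the equilibrium value of $r$, since the latter includes one more buyer. Using $\lambda p_n=n\gamma_n$,
\[
\lambda\,\E\,U(v)\ \ge\ \tfrac16\big(\hat W-4\,\E\,r\big)-\lambda\delta .
\]
Since $\Rev\ge\frac23\E\,r$, equation \eqref{eq:welfare} gives $\Wel\ge W/6-(m/6+\lambda)\delta$. Take $\delta$ small and apply Lemma~\ref{lem:revelation}. \qed

\end{document}
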